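\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Ftang}{\F_{\rm tang}}
\newcommand{\gal}{\mathfrak{gal}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\alg}{\mathrm{alg}}
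\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}

\title[Deformation of curves along foliations]{Deformation of curves along foliations of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A foliation on a projective manifold induces a tangential foliation on every covering family of curves. For foliations of any codimension $q$ and curves of any genus, we show that the Galois Lie algebra of the tangential foliation is an ideal in that of the original foliation, and that it has finite dimension when the curves and the leaves are bracket generating. This computes the codimension $\delta$ of a very general leaf in its Zariski closure. For such families we deduce that $\delta$ is bounded in terms of the foliation alone, and that $\delta\le q(q+2)$ if the foliation is primitive. The last bound is sharp. For $q=1$ and rational curves we recover a theorem of Loray, Pereira and Touzet.
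\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\F$ be a singular holomorphic foliation on a complex projective manifold $X$, and let $M$ be a family of curves covering $X$. The deformations of a curve which keep each of its points in its own leaf define a foliation $\Ftang$ on $M$. We write $\delta=\delta(\F,M)$ for the codimension of a very general leaf of $\Ftang$ in its Zariski closure.

Loray, Pereira and Touzet introduced $\Ftang$ in \cite[Section 6]{LPT18}. In \cite[Theorem B]{LPT20} they treat foliations of codimension one and components of $\Mor(\PP^1,X)$ containing a free morphism. They prove that $\delta\le 3$, and that the values $1,2,3$ correspond to virtually Euclidean, affine and projective transverse structures. The description of foliations of degree three on $\PP^3$ \cite{LPT20} and on $\PP^n$ \cite{CLP} rests on this theorem. Its proof goes through Riccati equations on $\PP^1$, and we know of no version in the literature for higher codimension or higher genus. Here we remove both restrictions.

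A \emph{cover} of $X$ is a dominant generically finite rational map to $X$. A foliation of codimension $q\ge1$ is \emph{primitive} if on no cover is its pull-back contained in a foliation of codimension strictly between $0$ and $q$. Every foliation of codimension one is primitive. We call $M$ \emph{transverse} to $\F$ if, on the total space of the family, the curves and the pull-back of $\F$ generically generate the tangent bundle under Lie brackets. For primitive $\F$ this only asks that the general curve is not tangent to $\F$. The condition is needed already in codimension one, where it is implicit in \cite[Theorem B]{LPT20}; see Example \ref{E:tangent}.

\begin{THM}\label{THM:A}
Let $\F$ be a foliation of codimension $q\ge 1$ on a projective manifold $X$.
\begin{enumerate}
\item The integer $\delta(\F,M)$ is bounded as $M$ runs through all covering families of curves transverse to $\F$, of all genera and degrees.
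\item If $\F$ is primitive, $M$ is transverse to $\F$ and $\delta>0$, then $\F$ is transversely homogeneous and
\[
\delta\le q(q+2).
\]
In case of equality $\F$ is transversely modelled on $(\PP^q,\PGL_{q+1})$.
\item Equality occurs for every $q$, with rational curves. For each $q\ge2$, $\delta$ takes arbitrarily large values on imprimitive foliations with $\dim X=q+1$ and transverse families of rational curves.
\end{enumerate}
\end{THM}

\subsection{Tangential foliations}
Theorem \ref{THM:A} comes from an exact description of the transverse structure of $\Ftang$. Every foliation has a \emph{Galois algebra} $\gal(\F)$, a Lie algebra of formal vector fields on the local leaf space at a very general point. When $\gal(\F)$ has finite dimension, it is the local system of solutions of an algebraic flat connection, and it acts transitively on the local leaf space inside the Zariski closure of a general leaf. Thus $\F$ is transversely homogeneous on that closure. Details are in Section \ref{S:transverse}.

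Let $X'$ be the cover of $X$ given by the Stein factorization of the evaluation map of $M$. Two foliations on $X'$ enter the statement. The first is the smallest subfoliation $\F_M$ of $\F$ having the same tangential foliation as $\F$. The second is the foliation $\HH$ generated by $\F$ and the curves.

\begin{THM}\label{THM:B}
Let $\F$ be any foliation on a projective manifold and let $M$ be any covering family of curves.
\begin{enumerate}
\item The evaluation map identifies $\gal(\Ftang)$ with $\gal(\F_M)$, and also with an ideal $\fg$ of $\gal(\F)$.
\item If $\fg_f\subset \fg$ consists of the vector fields which vanish along a very general curve $f\in M$, then $\delta=\dim \fg/\fg_f$.
\item The restrictions of the elements of $\fg$ to a very general leaf of $\HH$ form a finite dimensional space. In particular, if $M$ is transverse to $\F$ then $\dim\fg<\infty$, and both $\Ftang$ and $\F_M$ are transversely homogeneous on the Zariski closures of their general leaves.
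\end{enumerate}
\end{THM}

If $q=1$, $M$ is transverse and $\delta>0$, then $\fg=\gal(\F)$. We obtain in this way the three equivalences of \cite[Theorem B]{LPT20} for curves of any genus on any projective manifold (Corollary \ref{C:codim1}). In higher codimension $\fg$ can be a proper non-zero ideal, even for primitive foliations (Example \ref{E:proper}).

The Galois algebra is the transverse infinitesimal form of Malgrange's Galois groupoid \cite{Mal}, which Casale determined in codimension one \cite{Cas06}. We define it through rational differential invariants, as in \cite{CD}; see \cite{ABC} for the finite dimensional case. We claim no novelty for the generalities of Section \ref{S:transverse}, but we prove those we use. The proof of item (3) borrows the idea of Segre sets from CR geometry \cite{BER}.

\subsection{Bootstrapping}
Theorem C of \cite{LPT20} shows that global hypotheses on the curves force a codimension one foliation with $\delta>0$ to be defined by a closed rational $1$-form. In arbitrary codimension, let us say that a foliation is \emph{integrable by abelian integrals} if its leaves are, locally on a Zariski open set, the level sets of functions
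\begin{equation}\label{E:abelian}
t_1,\dots,t_m \qquad\text{and}\qquad \sigma_i+\sum_j\lambda_{ij}\int\theta_j\quad(1\le i\le r).
\end{equation}
Here the $t_a$ and the $\lambda_{ij}$ are rational first integrals, the $\sigma_i$ are rational functions, and the $\theta_j$ are closed rational $1$-forms. If each $\theta_j$ equals $du_j/u_j$ with $u_j$ rational, we call the foliation \emph{logarithmic}. A family is \emph{connecting} if it is transverse to the foliation by points. This holds when two general points lie on one of its curves, for instance for very free rational curves.

\begin{THM}\label{THM:C}
Keep the notation of Theorem \ref{THM:B}, and let $q$ be the codimension of $\F$.
\begin{enumerate}
\item If $M$ is connecting, then $\fg$ is central in $\gal(\F)$ and $\F_M$ is integrable by abelian integrals on a cover. If moreover $\F$ has no non-constant rational first integral, then $\delta=\dim\fg\le q$.
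\item Let $X$ be simply connected and let $M$ be a component of $\Mor(\PP^1,X)$ which contains a free morphism and is transverse to $\F$. Assume that $X'=X$ and that the general curve meets every $\F_M$-invariant hypersurface. Then $\F_M$ is logarithmic, and $\gal(\F_M)$ is an abelian algebra of global sections of $N_{\F_M}$.
\end{enumerate}
\end{THM}

In particular the cases $\delta=2,3$ of \cite[Theorem B]{LPT20} never occur for very free curves. Item (2) applies to the lines of $\PP^n$. If $\F$ has dimension $p$ and degree $d$, then $h^0(\ell,T_\F|_\ell)\ge 2p-d$ on a general line $\ell$. So for $d<2p$ it contains a logarithmic foliation of positive dimension.

\subsection{Structure of the paper}
Section \ref{S:transverse} sets up the Galois algebra. Theorem \ref{THM:B} is proved in Section \ref{S:tangential} and Theorem \ref{THM:C} in Section \ref{S:boot}. Section \ref{S:bounds} contains the proof of Theorem \ref{THM:A}, the case of codimension one, and the examples.

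\section{Transverse structures in arbitrary codimension}\label{S:transverse}

\subsection{Conventions}
Varieties are irreducible. Except in global statements we shrink them without notice, so that foliations are regular and subsheaves are subbundles. A holomorphic germ is \emph{algebraic} if it becomes rational on a cover. A vector field is \emph{basic} if it normalizes $T_\F$. Its class in $N_\F=(T_X/T_\F)^{**}$ is then a vector field on the local leaf space. We use two known facts.

\smallskip
\noindent(F1) Let $\overline\F$ be the foliation defined by the rational first integrals of $\F$. A very general leaf of $\F$ is Zariski dense in a leaf of $\overline\F$ \cite{Bon}.

\smallskip
\noindent(F2) There is a largest algebraically integrable foliation $\F^{\alg}\subset\F$, and any covering family of subvarieties tangent to $\F$ is tangent to $\F^\alg$ \cite[Section 2.3]{LPT18}.

\smallskip
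An algebraic first integral of $\F$ is a first integral of $\overline\F$, because the coefficients of its minimal polynomial are. Hence the formation of $\overline\F$ commutes with covers.

\subsection{The Galois algebra}
Let $n=\dim X$ and let $R_k=R_k(X)$ be the variety of $k$-frames, that is, of $k$-jets of local biholomorphisms $\gamma:(\C^n,0)\to X$. It is a principal bundle over $X$ under a connected algebraic group $\Gamma_k$. A vector field $v$ on $X$ has a prolongation $v^{(k)}$ to $R_k$. Prolongation respects brackets and makes sense for formal vector fields. The map $v\mapsto v^{(k)}(\gamma)$ identifies the space of jets $J^k_xT_X$ at $x=\gamma(0)$ with $T_\gamma R_k$. So $\Gamma_k$-invariant distributions on $R_k$ correspond to subbundles of $J^kT_X$.

Let $\F_k$ be the foliation on $R_k$ corresponding to $J^kT_\F$. If $y=(y_1,\dots,y_q)$ is a local submersion defining $\F$, the leaves of $\F_k$ are locally the fibers of $\gamma\mapsto j^k_0(y\circ\gamma)$. The foliation $\overline{\F_k}$ is $\Gamma_k$-invariant, so it corresponds to a subbundle $A^k=A^k(\F)$ of $J^kT_X$. Note that $A^0=T_{\overline\F}$. For very general $x$ set
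\[
\fa_x(\F)=\{\,v \text{ formal vector field at } x \;:\; j^k_xv\in A^k_x\text{ for all }k\,\}.
\]

\begin{lemma}\label{L:complete}
For very general $x$ the following hold.
\begin{enumerate}
\item The map $\fa_x(\F)\to A^k_x$ is surjective for every $k$.
\item If $v\in\fa_x(\F)$ then $j^kv$ is a formal section of $A^k$ for every $k$.
\item $\fa_x(\F)$ is a Lie algebra.
\end{enumerate}
\end{lemma}
\begin{proof}
The projection $R_{k+1}\to R_k$ maps leaves of $\F_{k+1}$ submersively to leaves of $\F_k$. By (F1) it maps very general leaves of $\overline{\F_{k+1}}$ dominantly to leaves of $\overline{\F_k}$. So $A^{k+1}\to A^k$ is generically surjective, which gives (1).

Let $H$ be a rational first integral of $\F_k$. For a germ $\gamma$ write $\gamma_t=\gamma(t+\cdot)$. The total derivative $D^\alpha H(\gamma)=\partial_t^\alpha H(\gamma_t)|_{t=0}$ is a rational function on $R_{k+|\alpha|}$, regular above the domain of $H$. Every vector field $v$ satisfies
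\[
v^{(k+|\alpha|)}(D^\alpha H)=D^\alpha(v^{(k)}H).
\]
Taking $v$ tangent to $\F$, we see that $D^\alpha H$ is a first integral of $\F_{k+|\alpha|}$. Hence for $v\in\fa_x(\F)$ the left hand side vanishes at frames $\gamma$ over $x$, and the power series $t\mapsto (v^{(k)}H)(\gamma_t)$ is zero. Letting $H$ run through first integrals which define $\overline{\F_k}$ near a general such $\gamma$, we get (2). It says that $v^{(k)}$ is formally tangent to $\overline{\F_k}$, and (3) follows.
\end{proof}

\begin{lemma}\label{L:invariance}
Let $V$ be a variety and let $\K$ be a foliation on a cover of $R_k\times V$. Assume that $\K$ contains the lift of the distribution $T_{\F_k}\oplus 0$. Then, at a very general point lying over $x$, the formal vector field $(v^{(k)},0)$ preserves $\K$ for all $v\in\fa_x(\F)$.
\end{lemma}
\begin{proof}
Work with a local branch of $\K$ near a general point $(\gamma_0,b)$ of $R_k\times V$. A germ $\gamma$ induces a map $R_k(\C^n)\to R_k(X)$ near the identity frame $\iota$. Its differential at $\iota$ depends only on the $(k+1)$-jet of $\gamma$. Pulling back $T_\K$ at $(j^k_0\gamma,b)$ by this differential gives a subspace $\Phi(\gamma)$ of the fixed vector space $T_\iota R_k(\C^n)\oplus T_bV$. So $\Phi$ is an algebraic germ of map from $R_{k+1}$ to a Grassmannian.

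By construction $d\Phi(v^{(k+1)})$ vanishes at $\gamma$ if and only if the Lie derivative of $T_\K$ along $(v^{(k)},0)$, an element of $\mathrm{Hom}(T_\K,N_\K)$, vanishes at $(j^k_0\gamma,b)$. This happens when $v$ is tangent to $\F$. Thus $\Phi$ is an algebraic first integral of $\F_{k+1}$, and hence a first integral of $\overline{\F_{k+1}}$. The Lie derivative, seen as a bundle map in $j^{k+1}v$, therefore vanishes identically on $A^{k+1}$. Now apply Lemma \ref{L:complete}(2).
\end{proof}

Taking $k=0$ and $\K=\F$ shows that the elements of $\fa_x(\F)$ are basic. The \emph{Galois algebra} $\gal(\F)=\gal_x(\F)$ is the quotient of $\fa_x(\F)$ by the ideal of formal vector fields tangent to $\F$. It is the inverse limit of the fibers at $x$ of the bundles
\[
B^k(\F)=A^k/J^kT_\F\subset J^kN_\F .
\]
It does not change when we pass to a cover.

\begin{lemma}\label{L:commute}
An algebraic basic section of $N_\F$ commutes with $\gal(\F)$.
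\end{lemma}
\begin{proof}
Let $u$ be an algebraic vector field representing the section. Then $\F$ and $u+\partial_t$ span a foliation on a cover of $X\times\mathbb A^1$. By Lemma \ref{L:invariance}, $[v,u]=[v,u+\partial_t]$ is tangent to it for all $v\in\fa_x(\F)$. This bracket has no $\partial_t$ component, so it is tangent to $\F$.
\end{proof}

\begin{lemma}\label{L:flat}
Let $\J\supset \F_k$ be a $\Gamma_k$-invariant foliation on $R_k$. Then $\J^\alg\cap\F_k$ projects to a foliation $\J^\flat\subset\F$ on $X$, and $\overline{\E_k}\subset\J$ for every foliation $\E\subset\J^\flat$.
\end{lemma}
\begin{proof}
The foliation $\J^\alg\cap\F_k$ is $\Gamma_k$-invariant, so it projects to a foliation. The intersection of $\F_k$ with the fibers of $R_k\to X$ is algebraically integrable, since $\gamma\mapsto j_0^k(y\circ\gamma)$ is a morphism on each fiber. It is therefore contained in $\J^\alg$. So $\J^\alg$ contains every vector of $T_{\F_k}$ whose projection is tangent to $\J^\flat$. In particular it contains $\E_k$. Being algebraically integrable, it contains $\overline{\E_k}$.
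\end{proof}

\subsection{Finite dimensional Galois algebras}

\begin{lemma}\label{L:finite}
Suppose that $\dim\gal(\F)<\infty$. For large $k$, the bundle $B^k=B^k(\F)$ has an algebraic flat connection over a Zariski open set $U$. The projection $B^k\to N_\F$ identifies its horizontal sections with a local system of basic holomorphic sections of $N_\F$, whose stalk at a very general $x$ is $\gal_x(\F)$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:complete}, $B^{k+1}\to B^k$ is an isomorphism for large $k$, and $B^{k+1}\subset J^1B^k$ inside $J^1J^kN_\F$. The resulting map $B^k\to J^1B^k$ is a connection. For $v\in\gal_x(\F)$ the formal section $j^kv$ is horizontal, because $j^{k+1}v$ is a formal section of $B^{k+1}$. These sections span $B^k_x$. So the connection is flat, and they are exactly its horizontal sections at $x$. In particular they converge. The rest follows by analytic continuation.
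\end{proof}

This local system spans $T_{\overline\F}/T_\F$, and it is the transversely homogeneous structure mentioned in the Introduction. The next lemma says that its invariants are algebraic.

\begin{lemma}\label{L:section}
Suppose that $\dim\gal(\F)<\infty$. Let $Z$ be the leaf of $\overline\F$ through a very general point $x$. Let $H$ be a holomorphic map, defined near a general frame $\gamma_0\in R_k$ over $x$, such that $dH(v^{(k)})=0$ for every convergent $v\in\fa_x(\F)$. Then $H$ is constant along some algebraic germ of section $(Z,x)\to (R_k,\gamma_0)$.
\end{lemma}
\begin{proof}
These vector fields $v^{(k)}$ span the tangent bundle of $\overline{\F_k}$ near $\gamma_0$. So $H$ is constant on the local leaf of $\overline{\F_k}$ through $\gamma_0$. This leaf is algebraic and maps submersively to $Z$, so it contains an algebraic germ of section.
\end{proof}

\section{Tangential foliation}\label{S:tangential}

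\subsection{Families of curves}
A \emph{covering family of curves} on $X$ consists of a smooth projective family $\mathcal C\to S$ of connected curves, a variety $M$ with a dominant morphism to $S$, and a dominant rational map
\[
\ev: W=M\times_S\mathcal C\dashrightarrow X .
\]
Let $\pi:W\to M$ be the projection. A point $f\in M$ gives a morphism from the curve $\pi^{-1}(f)$ to $X$, also denoted by $f$. A vector $w\in T_fM$ which is vertical over $S$ gives a section $d\ev(w,0)$ of $f^*T_X$. The vertical vectors for which this section is tangent to $\F$ form an involutive distribution. It defines the \emph{tangential foliation} $\T=\Ftang$. If $S$ is a point and $M$ is a component of $\Mor(\PP^1,X)$ containing a free morphism, then the tangent space of $\T$ at a general $f$ is $H^0(\PP^1,f^*T_\F)$, as in \cite{LPT20}.

Fix a rational function $z$ on $\mathcal C$ which is non-constant on the general fiber. Then $(\pi,z)$ makes $W$ a cover of $M\times\mathbb A^1$. A vector field $w$ on $M$ has a unique lift $\tilde w$ to $W$ with $\tilde w(z)=0$. It commutes with the vector field $\partial_z$ tangent to the curves, and it equals $(w,0)$ if $w$ is vertical over $S$. The lifts of the vector fields tangent to $\T$ span a foliation $\widetilde\T$ contained in $\G=\ev^*\F$.

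Let $X'$ be a model of the algebraic closure of $\C(X)$ in $\C(W)$. In this section we replace $X$ by $X'$, so that the general fiber of $\ev$ is irreducible. Neither $\T$ nor $\gal(\F)$ changes. The foliation $\F_M$ is the intersection of all foliations $\E$ such that $\widetilde\T\subset\ev^*\E$. It lies in $\F$, and its tangential foliation is $\T$. The foliation generated by $\G$ and $\partial_z$ contains the fibers of $\ev$, so it equals $\ev^*\HH$ for a foliation $\HH$ on $X$. The family is transverse to $\F$ exactly when $T_\HH=T_X$.

Let $e\in W$ be very general, $f=\pi(e)$ and $x=\ev(e)$. Let $y=(y_1,\dots,y_q)$ define $\F$ near $x$, and let $s_a$ be local coordinates on $S$. We regard all of them as functions on $W$. By analytic continuation along the curve $\pi^{-1}(f)$,
\begin{equation}\label{E:local}
w\in T_fM\text{ is tangent to }\T\iff \tilde w(s_a)=\tilde w(\partial_z^jy_i)=0\text{ at $e$, for all }a,i,j.
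\end{equation}
The functions $s_a$, $z$ and $\partial_z^jy_i$ are first integrals of $\widetilde\T$. So there is an integer $c$ such that
\begin{equation}\label{E:coordinates}
s_a,\qquad z,\qquad \partial_z^jy_i\quad(0\le j\le c)
\end{equation}
contain a coordinate system on the local leaf space of $\widetilde\T$ at $e$.

\subsection{Descent of the Galois algebra}
Let $w\in\fa_f(\T)$. By Lemma \ref{L:invariance}, applied to $\T$ with $k=0$ and $V=\mathbb A^1$, the lift $\tilde w$ preserves $\G$. This means that $\tilde w(y_i)=a_i(y)$ for some power series $a_i$. Put
\[
\rho(w)=\sum_i a_i(y)\,\partial_{y_i}.
\]
Then $\rho$ is a morphism of Lie algebras from $\fa_f(\T)$ to the formal vector fields on the local leaf space of $\F$ at $x$. Let $\fg$ be its image.

\begin{lemma}\label{L:rho}
The map $\rho$ induces an isomorphism $\gal(\T)\simeq\fg$. The vector $w(f)$ is tangent to $\T$ if and only if $\rho(w)$ vanishes along the curve $f$.
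\end{lemma}
\begin{proof}
By Lemma \ref{L:complete}(2), $w$ is formally tangent to $\overline\T$, hence vertical over $S$. Therefore
\begin{equation}\label{E:w}
\tilde w(s_a)=\tilde w(z)=0,\qquad \tilde w(\partial_z^jy_i)=\partial_z^j\big(a_i(y)\big).
\end{equation}
In view of \eqref{E:coordinates}, $\rho(w)=0$ if and only if $w$ is formally tangent to $\T$. The second assertion follows from \eqref{E:local} and \eqref{E:w}.
\end{proof}

Let $\fn$ be the Lie algebra of the formal vector fields at $x$ whose class in $N_\F$ lies in $\fg$.

\begin{lemma}\label{L:descent}
There are algebraic subbundles $I^k\subset J^kT_X$, independent of $e$, such that $I^k_x=j^k_x\fn$. They correspond to foliations $\I_k\supset\F_k$ on $R_k$. A formal vector field $v$ with $j^k_xv\in I^k_x$ for all $k$ belongs to $\fn$.
\end{lemma}
\begin{proof}
Sending the $k$-jet of $w$ to the $k$-jet of the class of $\tilde w$ in $N_\G=\ev^*N_\F$ defines an algebraic bundle map $\pi^*A^k(\T)\to J^k(\ev^*N_\F)$. By Lemma \ref{L:complete}(1) and the definition of $\rho$, it takes values in the subbundle $\ev^*J^kN_\F$. We get a bundle map
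\begin{equation}\label{E:jets}
\pi^*B^k(\T)\longrightarrow \ev^*J^kN_\F,\qquad j^kw\longmapsto j^k\rho(w).
\end{equation}
By Lemma \ref{L:complete}, its image is generated on the formal neighborhood of $e$ by the sections $\ev^*j^k\rho(w)$ with $w\in\fa_f(\T)$. These are constant along the fibers of $\ev$. So the image defines a constant map from the irreducible fiber $\ev^{-1}(x)$ to a Grassmannian of $J^k_xN_\F$. It is therefore the pull-back of a subbundle of $J^kN_\F$. Let $I^k$ be the preimage of this subbundle in $J^kT_X$.

The distribution corresponding to $I^k$ is formally generated by the prolongations of the Lie algebra $\fn$, so it is involutive. Finally, the maps $B^k_f(\T)\to I^k_x/J^k_xT_\F$ are surjections of finite dimensional spaces. Their inverse limit is thus surjective, and this is the last assertion.
\end{proof}

The next proposition is the key step. It expresses $\I_k$ in terms of foliations on $X$ alone.

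\begin{prop}\label{P:key}
If $\E=\F_M$, then $T_{\I_k}=T_{\F_k}+T_{\overline{\E_k}}$ for every $k$.
\end{prop}
\begin{proof}
Let $m=\dim M$. A general point $e\in W$ and a frame $\gamma$ of $M$ at $\pi(e)$ determine a frame $\gamma_e$ of $W$ at $e$ by the rule
\[
(\pi,z)\circ\gamma_e(t,t')=(\gamma(t),z(e)+t').
\]
Let $\Sigma$ be the space of $k$-jets of maps $(\C^n,0)\to(\C^{m+1},0)$. Let $\mathcal P$ be the variety of the triples $(e,\gamma,\sigma)$, with $\sigma\in\Sigma$, for which
\[
\Psi(e,\gamma,\sigma)=\ev\circ\gamma_e\circ\sigma
\]
is a $k$-frame of $X$. Since $\ev$ is generically a submersion, $\Psi:\mathcal P\to R_k(X)$ is dominant. Also $\mathcal P$ is a cover of $R_k(M)\times\mathbb A^1\times\Sigma$. We lift vector fields and foliations from $R_k(M)$ to $\mathcal P$, keeping the last two coordinates fixed.

Let $\tau$ be the local section of $\ev$ whose image is that of a representative of $\gamma_e\circ\sigma$. Differentiating $\Psi$ along the flow of a vector field $w$ on $M$ gives
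\begin{equation}\label{E:Psi}
d\Psi(w^{(k)})=j^k_x\big(d\ev(\tilde w)\circ\tau\big)\in J^k_xT_X .
\end{equation}
For $w\in\fa_f(\T)$ the class of the right hand side in $J^k_xN_\F$ is $j^k_x\rho(w)$. So at very general points
\begin{equation}\label{E:sum}
T_{\I_k}=T_{\F_k}+d\Psi\big(T_{\overline{\T_k}}\big).
\end{equation}

As $\widetilde\T\subset\ev^*\E$, formula \eqref{E:Psi} shows that $\Psi$ maps $\T_k$ into $\E_k$. So rational first integrals of $\E_k$ pull back to first integrals of $\T_k$, and $\Psi$ maps $\overline{\T_k}$ into $\overline{\E_k}$. Together with \eqref{E:sum}, this gives one inclusion.

For the other, note that the images under $\Psi$ of the leaves of $\overline{\T_k}$ form a covering family of subvarieties tangent to $\I_k$. By (F2) they are tangent to $\I_k^\alg$. Hence $d\Psi(T_{\T_k})$ is tangent to $\I_k^\alg\cap\F_k$. By \eqref{E:Psi} its projection to $X$ is $d\ev(T_{\widetilde\T})$. Thus $\widetilde\T\subset\ev^*\I_k^\flat$, and $\E\subset\I_k^\flat$ by the definition of $\F_M$. Lemma \ref{L:flat} gives $\overline{\E_k}\subset\I_k$.
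\end{proof}

\subsection{Finite determination}

\begin{prop}\label{P:jet}
There is an integer $N$ such that every element of $\fg$ vanishing to order at least $N$ at $x$ vanishes along the leaf of $\HH$ through $x$.
\end{prop}
\begin{proof}
We work on the local leaf space $P$ of $\widetilde\T$ at $e$. It is the product of the local leaf space of $\T$ with a disc with coordinate $z$. Let $\Xi$ be the set consisting of $\partial_z$ and a local basis of vector fields tangent to the fibers of $y:P\to\C^q$. Since $e$ is general, the iterated brackets of $\Xi$ span a regular foliation near $e$, the one induced by $\ev^*\HH$. Let $L$ be its leaf through $e$ and let $l=\dim L$.

There are $\xi_1,\dots,\xi_l\in\Xi$ such that, for every $j\le l$, the germ
\[
\varphi_j(t_1,\dots,t_j)=\exp(t_j\xi_j)\circ\dots\circ\exp(t_1\xi_1)(e)
\]
has generic rank $j$. This is Krener's argument \cite{Kre}. If $j<l$, a $j$-dimensional piece of the image of $\varphi_j$ cannot be tangent to all of $\Xi$, and we take for $\xi_{j+1}$ an element not tangent to it.

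Say that a formal function or vector field \emph{has order $\ge\nu$ along $\varphi_j$} if its partial derivatives of order $<\nu$ vanish after composition with $\varphi_j$. Let $\rho(w)=\sum a_i(y)\partial_{y_i}$, and suppose that the functions $a_i(y)$ have order $\ge\nu$ along $\varphi_j$. We claim that they have order $\ge\nu-c$ along $\varphi_{j+1}$.

If $\xi_{j+1}$ is tangent to the fibers of $y$, then $y\circ\varphi_{j+1}=y\circ\varphi_j$ and the claim is clear. Suppose that $\xi_{j+1}=\partial_z$. By \eqref{E:coordinates} and \eqref{E:w}, the vector field induced by $\tilde w$ on $P$ has order $\ge\nu-c$ along $\varphi_j$. In product coordinates its coefficients do not depend on $z$. So it has order $\ge\nu-c$ along $\varphi_{j+1}$, and so does $a_i(y)=\tilde w(y_i)$.

Take $N=cl+1$. If $\rho(w)$ vanishes to order at least $N$ at $x$, then $a_i(y)\circ\varphi_l=0$. The Jacobian of $\varphi_l:(\C^l,0)\to(L,e)$ is a non-zero power series. By the chain rule, the kernel of composition with $\varphi_l$ is a proper ideal of $\widehat{\mathcal O}_{L,e}$ stable under all partial derivatives. It is therefore zero, and the $a_i(y)$ vanish on $L$.
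\end{proof}

\subsection{Synthesis (Proof of Theorem \ref{THM:B})}
Lemma \ref{L:rho} identifies $\gal(\T)$ with $\fg$. Proposition \ref{P:key} gives $\I_k\subset\overline{\F_k}$, so $\fg\subset\gal(\F)$. Let $u\in\fa_x(\F)$ and $v\in\fn$. By Lemma \ref{L:invariance}, $u^{(k)}$ preserves $\I_k$. So $j^k_x[u,v]\in I^k_x$ for all $k$, and $[u,v]\in\fn$ by Lemma \ref{L:descent}. Thus $\fg$ is an ideal.

Now apply the same constructions to $\E=\F_M$ in place of $\F$. The tangential foliation is still $\T$, and $\E_M=\E$. Proposition \ref{P:key} then reads $\I_k=\overline{\E_k}$. By Lemmas \ref{L:rho} and \ref{L:descent}, $\gal(\T)\to\gal(\E)$ is an isomorphism. This proves (1).

Evaluation at $f$ maps $\gal(\T)$ onto the fiber of $T_{\overline\T}/T_\T$, which has dimension $\delta$. By Lemma \ref{L:rho} the kernel corresponds to $\fg_f$. This proves (2). Item (3) follows from Proposition \ref{P:jet} and Lemma \ref{L:finite}. \qed

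\section{Bootstrapping}\label{S:boot}

\subsection{Connecting families}
The family $M$ is connecting if the fibers of $\pi$ and of $\ev$ generate $T_W$. It is then transverse to every foliation. If $M$ is not connecting, some non-constant holomorphic germ on $X$ is constant along the nearby germs of curves. In that case the two-point evaluation map from the irreducible variety $W\times_MW$ to $X\times X$ is not dominant. So families which join two general points are connecting.

\begin{prop}\label{P:algebraic}
If $M$ is connecting, then the elements of $\fg$ are algebraic.
\end{prop}
\begin{proof}
By Theorem \ref{THM:B}, $\gal(\T)$ has finite dimension. For large $k$ the bundle $\pi^*B^k(\T)$ has a flat connection (Lemma \ref{L:finite}), and the map \eqref{E:jets} is injective. Horizontal sections are constant along the fibers of $\pi$. Their images under \eqref{E:jets} are constant along the fibers of $\ev$. So horizontal sections are algebraic along both families of fibers.

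Let $\K$ be the horizontal foliation on the bundle of bases of $\pi^*B^k(\T)$. The foliation $\K^\alg$ is invariant under the structure group, so it is the horizontal lift of a foliation on $W$. By (F2) the latter contains the fibers of $\pi$ and of $\ev$. Hence $\K^\alg=\K$, and all horizontal sections are algebraic. So are their images under \eqref{E:jets}.
\end{proof}

\subsection{Simply connected manifolds}

\begin{prop}\label{P:global}
Let $X$ be a simply connected projective manifold and let $M$ be a component of $\Mor(\PP^1,X)$ containing a free morphism. Assume that $\fg=\gal(\F)$, that this algebra has finite dimension, and that the general curve meets every $\F$-invariant hypersurface. Then $\gal(\F)\subset H^0(X,N_\F)$.
\end{prop}
\begin{proof}
Let $\mathcal L$ be the local system on $U\subset X$ given by Lemma \ref{L:finite}, and let $D$ be a divisorial component of $X\setminus U$. We claim that, near every point of a dense Zariski open subset of $D$, $\mathcal L$ has a basis of sections which extend holomorphically across $D$.

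Suppose that $D$ is not invariant. Around a general point of $D$ there is a polydisc with coordinates $(u,y)$ in which $\F$ is given by $dy=0$ and $X\setminus U$ by $u_1=0$. Trivialize $\mathcal L$ near a slice $\{u=\text{const}\}$ disjoint from $D$. Its sections there depend only on $y$, so they extend to the polydisc.

Suppose that $D$ is invariant. Let $M^\circ\subset M$ be a Zariski open set of free morphisms over which $\gal(\T)$ is a local system. The morphism $\ev:M^\circ\times\PP^1\to X$ is smooth \cite[II.3.5.4]{Kol}. Its image is Zariski open and meets $D$. Write a general point of $D$ as $f(z_0)$ with $f\in M^\circ$. Choose holomorphic vector fields $w$ on a ball $\Omega\ni f$ representing a basis of $\gal(\T)$. Their lifts $\tilde w$ are holomorphic on all of $\Omega\times\PP^1$ and preserve $\G$. So they project to basic holomorphic sections of $N_\F$ near $f(z_0)$. At very general nearby points these form a basis of $\fg=\gal(\F)$. The claim follows by analytic continuation.

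Since $X$ is simply connected, $\pi_1(U)$ is normally generated by small loops around the divisors $D$. So $\mathcal L$ is trivial, and its sections extend outside a subset of codimension two. As $N_\F$ is reflexive, they extend to $X$.
\end{proof}

\subsection{Integration}

\begin{prop}\label{P:integration}
Let $\F$ be a foliation on a projective manifold $X$. Suppose that $\fm=\gal(\F)$ is a finite dimensional space of rational sections of $N_\F$. Then $\F$ is integrable by abelian integrals. If $H^1(X,\C)=0$, then $\F$ is logarithmic.
\end{prop}
\begin{proof}
Choose an affine open set $X^\circ\subset X$ and a smooth morphism $\phi:X^\circ\to Q$ with connected fibers which defines $\overline\F$. After shrinking, we may assume that $Q$ is affine with \'etale coordinates $t_1,\dots,t_m$, that $\phi$ is a topological fiber bundle, and that $\phi$ has a finite \'etale multisection.

Let $v_1,\dots,v_r\in\fm$ be a basis of $T_{\overline\F}/T_\F$. Each $v\in\fm$ can be written as $\sum\lambda_i(v)v_i$, and the coefficients are first integrals because $v$ and the $v_i$ are basic. This defines an injection $\lambda:\fm\to\mathcal O(Q)^r$. Let $\eta=(\eta_1,\dots,\eta_r)$ be the relative $1$-forms which vanish on $\F$ and are dual to the $v_i$. By Lemma \ref{L:commute} $\fm$ is abelian, so $\eta$ is closed on the fibers. If $F$ is a local holomorphic map to $\C^r$ with $d_{X/Q}F=\eta$, then $(\phi,F)$ defines $\F$, and $v(F)=\lambda(v)\circ\phi$ for $v\in\fm$.

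Let $c$ be a $1$-cycle in a fiber. Transporting it to the nearby fibers, we get a holomorphic germ $\varpi_c=\int_c\eta$ on $Q$.

\smallskip
\noindent\emph{Claim: $\varpi_c\in\lambda(\fm)$.}
Let $L:\mathcal O_Q^r\to\mathcal O_Q$ be a linear differential operator of order at most $k$, with rational coefficients, which kills $\lambda(\fm)$. For a general frame $\gamma\in R_k$, the image of $\C^m\times 0$ is the $k$-jet of a section $s_\gamma$ of $\phi$. Put
\[
H(\gamma)=L(F\circ s_\gamma)\big(\phi(\gamma(0))\big).
\]
A flow tangent to $\F$ does not change $F\circ s_\gamma$. The flow of a representative of $v\in\fm$ adds to it a constant multiple of $\lambda(v)$. So, for every choice of $F$, the function $H$ is locally constant on the leaves of $\overline{\F_k}$.

A general leaf $\Lambda$ of $\overline{\F_k}$ is an algebraic variety dominating a fiber $\phi^{-1}(t)$. Hence a non-zero multiple $\nu c$ of $c$ is homologous to the image of a loop in $\Lambda$ along which $s_\gamma$ is defined. Continuation along this loop adds $\nu\varpi_c\circ\phi$ to $F$, so it adds $\nu L(\varpi_c)(t)$ to $H$. Therefore $L(\varpi_c)=0$.

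It follows that, for every $k$, the jet $j^{k+1}\varpi_c$ is generically a combination, with holomorphic coefficients, of the jets of a basis of $\lambda(\fm)$. Take $k$ so large that the $k$-jets of this basis are generically independent. Differentiating $j^k\varpi_c$ then shows that the coefficients are constant. The claim is proved.

\smallskip
Thus $c\mapsto\lambda^{-1}(\varpi_c)$ is a global section of $R^1\phi_*\C\otimes\fm$. Because of the multisection, $H^2(Q,\C)\to H^2(X^\circ,\C)$ is injective. By the Leray sequence, the section comes from a class in $H^1(X^\circ,\C)\otimes\fm$. By \cite{Gro} this class is represented by $\sum_j\theta_j\otimes w_j$, with $\theta_j$ closed regular $1$-forms on $X^\circ$ and $w_j\in\fm$.

Put $\lambda_{ij}=\lambda_i(w_j)$. The relative form $\eta_i-\sum_j\lambda_{ij}\theta_j$ has no periods. So on each fiber it is the differential of a regular function, again by \cite{Gro}. The degree of this function is bounded on a Zariski dense set of fibers. Linear algebra over $\C(Q)$ then gives a rational function $\sigma_i$ with $d_{X/Q}\sigma_i=\eta_i-\sum_j\lambda_{ij}\theta_j$. The functions \eqref{E:abelian} now define $\F$.

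If $H^1(X,\C)=0$, then $H^1(X^\circ,\C)$ is spanned by the classes of the forms $du/u$ with $u$ a unit on $X^\circ$. We may then take the $\theta_j$ of this form.
\end{proof}

\subsection{Proof of Theorem \ref{THM:C}}
Suppose that $M$ is connecting. Proposition \ref{P:algebraic} and Lemma \ref{L:commute} show that $\fg$ is central in $\gal(\F)$. By Theorem \ref{THM:B} and Proposition \ref{P:algebraic} applied to $\F_M$, the algebra $\gal(\F_M)$ has finite dimension and consists of rational sections on some cover. Proposition \ref{P:integration} applies on that cover.

Choose elements of $\fg$ which form a basis of the subbundle of $N_\F$ spanned by $\fg$. The coefficients of any element of $\fg$ in this basis are algebraic first integrals of $\F$. If $\F$ has no non-constant rational first integral, they are constant. Then $\fg$ injects into the fiber of $N_\F$ at $x$. So $\fg_f=0$ and $\delta=\dim\fg\le q$. This proves (1).

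For (2), Theorem \ref{THM:B} shows that $\F_M$ satisfies the hypotheses of Proposition \ref{P:global}. Lemma \ref{L:commute} and Proposition \ref{P:integration} complete the proof. \qed

\section{Bounds for the codimension of the leaves}\label{S:bounds}

\subsection{Uniformity (Proof of Theorem \ref{THM:A}(1))}
For each transverse family, embed $\C(X')$ in a fixed algebraic closure of $\C(X)$. Any finite number of the foliations $\F_M$ are then defined on a common cover. Choose transverse families $M_1,\dots,M_s$ such that the foliation $\E$ generated by the $\F_{M_i}$ has the largest possible dimension. Then $\F_M\subset\E$ for every transverse family $M$.

Fix such an $M$ and work on a common cover. Let $\J_k$ be the sum of the distributions $\I_k(M_i)$. It is a foliation, because a sum of ideals of $\fa_x(\F)$ is a Lie algebra. By Proposition \ref{P:key}, $\J_k^\alg$ contains each $(\F_{M_i})_k$. So the foliation $\J_k^\flat$ contains each $\F_{M_i}$, hence $\E$, hence $\F_M$. Lemma \ref{L:flat} and Proposition \ref{P:key} give $\I_k(M)\subset\J_k$ for all $k$. Comparing ranks modulo $\F_k$, we find
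\[
\delta(\F,M)\le\dim\fg(M)\le\sum_{i=1}^s\dim\fg(M_i)<\infty . \qed
\]

\subsection{Primitive foliations (Proof of Theorem \ref{THM:A}(2))}
A Lie algebra of formal vector fields on $(\C^q,0)$ is \emph{transitive} if its values at $0$ span $\C^q$. If $u\neq0$ vanishes at $0$, then its bracket with a suitable element of a transitive algebra is non-zero and of smaller order. There are two consequences. The centralizer of a transitive algebra has dimension at most $q$, and the isotropy subalgebra of a transitive algebra contains no non-zero ideal.

The following bound belongs to the classical theory of primitive Lie algebras, cf.\ \cite{Gol}.

\begin{lemma}\label{L:Lie}
Let $\fm$ be a finite dimensional transitive Lie algebra of vector fields on $(\C^q,0)$ whose isotropy subalgebra $\fm_0$ is maximal. Then $\dim\fm\le q(q+2)$. Equality holds only for the algebra $\mathfrak{sl}_{q+1}$ of vector fields on $\PP^q$.
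\end{lemma}
\begin{proof}
By maximality, every non-zero ideal is transitive. A non-zero abelian ideal has dimension $q$ and is its own centralizer. If there is one, then $\dim\fm\le q+q^2$. If $\fm$ is semisimple but not simple, it is the sum of two commuting transitive ideals, and $\dim\fm\le2q$.

Let $\fm$ be simple. A maximal subalgebra is either reductive in $\fm$ or parabolic \cite[Ch.~VIII, \S10]{Bou}. In the first case $\fm_0$ has an invariant complement. The kernel of the action of $\fm_0$ on it is an ideal of $\fm$, so it is zero and $\dim\fm\le q+q^2$.

In the second case $\fm=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u$, where $\fm_0=\mathfrak l\oplus\mathfrak u$ and $\mathfrak u^-,\mathfrak u$ are dual $\mathfrak l$-modules of dimension $q$. For the same reason $\mathfrak l$ acts faithfully on $\mathfrak u^-$, so $\dim\fm\le q^2+2q$. Equality forces $\mathfrak l=\mathfrak{gl}_q$. Then $\fm$ is simple of rank $q$ and dimension $q(q+2)$, so it is $\mathfrak{sl}_{q+1}$. Its parabolic subalgebras of codimension $q$ are the stabilizers of a point of $\PP^q$ or of the dual projective space.
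\end{proof}

\begin{prop}\label{P:primitive}
Let $\F$ be primitive, let $M$ be transverse to $\F$, and assume that $\delta>0$. Then $\gal(\F)$ is transitive, it has finite dimension, and its isotropy subalgebra is maximal.
\end{prop}
\begin{proof}
Since $\fg\ne0$, the foliation $\I_0$ on $X'$ strictly contains $\F$. By primitivity it has codimension zero, so $\fg$ is transitive. The algebra $\fm=\gal(\F)$ acts on its finite dimensional ideal $\fg$, with a kernel of dimension at most $q$. So $\dim\fm<\infty$, and the elements of $\fm$ converge.

Suppose that some subalgebra lies strictly between the isotropy subalgebra and $\fm$. It defines an $\fm$-invariant foliation on the local leaf space. Pulling it back, we get a germ of foliation $\K\supset\F$ at $x$, of codimension strictly between $0$ and $q$. The map $H(\gamma)=d\gamma(0)^{-1}(T_\K)$, from an open subset of $R_1$ to a Grassmannian of $\C^n$, satisfies the hypothesis of Lemma \ref{L:section}, with $Z=X$. So $H$ takes a constant value $H_0$ along an algebraic germ of section $x'\mapsto\gamma_{x'}$. Then $T_{\K,x'}=d\gamma_{x'}(0)(H_0)$ is algebraic. Thus $\K$ extends to a foliation on a cover, which contradicts primitivity.
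\end{proof}

Theorem \ref{THM:A}(2) follows from Proposition \ref{P:primitive} and Lemma \ref{L:Lie}, because $\delta\le\dim\fg\le\dim\gal(\F)$. \qed

\begin{remark}
Suppose that $\delta>0$ and that $\gal(\F)=\mathfrak{sl}_{q+1}$ acts as on $\PP^q$. This algebra is simple, so it equals $\fg$. If the image of the germ of a very general curve in the local leaf space spans a $\PP^m\subset\PP^q$, then $\dim\fg_f=(q-m)(q+1)$. Hence $\delta=(m+1)(q+1)-1$, and the bound is attained exactly when $m=q$.
\end{remark}

\subsection{Codimension one}
We use the terminology of \cite[Section 2]{LPT20}. The following dictionary is due to Casale \cite{Cas06}. We check it for our definition of $\gal(\F)$.

\begin{lemma}\label{L:Casale}
Let $\F$ be a foliation of codimension one without non-constant rational first integral. Then $\dim\gal(\F)\le 1$, $2$, $3$ if and only if $\F$ is, respectively, virtually transversely Euclidean, transversely affine, transversely projective.
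\end{lemma}
\begin{proof}
Fix a rational vector field $\xi$ not tangent to $\F$. For a local submersive first integral $y$ put
\[
\Delta_1y=\xi y,\qquad \Delta_2y=\xi^2y/\xi y,\qquad \Delta_3y=\xi(\Delta_2y)-\tfrac12(\Delta_2y)^2 .
\]
The $k$-th structure of the statement exists on a cover if and only if $\Delta_ky$ is algebraic for some $y$, see \cite{Cas02}. It then exists on $X$, by \cite[Lemma 2.1]{LPT20}.

Define $H$ on $R_k$ by applying the same expression, with $\partial_t$ in place of $\xi$, to $t\mapsto y(\gamma(t,0,\dots,0))$ at $t=0$. By the chain rule $H=a\,\Delta_ky+b$, with $a\neq0$ and $b$ rational on $R_k$. The basic vector fields whose prolongations kill $H$ are those with class in $\langle y^i\partial_y:0\le i<k\rangle$.

If $\Delta_ky$ is algebraic, then $H$ is an algebraic first integral of $\F_k$, so $\gal(\F)$ lies in this algebra. Conversely, suppose that $\dim\gal(\F)\le k$. By Lie's classification in dimension one, we can choose $y$ so that $\gal(\F)$ lies in this algebra. Lemma \ref{L:section} then shows that $\Delta_ky$ is algebraic.
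\end{proof}

\begin{cor}\label{C:codim1}
Let $\F$ be a codimension one foliation on a projective manifold. Let $M$ be a covering family of curves, of any genus, whose general member is not tangent to $\F$. If $\delta>0$, then $\fg=\gal(\F)$ and $\delta=\dim\gal(\F)\le3$. Consequently, when $\delta>0$:
\begin{enumerate}
\item $\F$ is transversely projective;
\item $\F$ is transversely affine if and only if $\delta\le 2$;
\item $\F$ is virtually transversely Euclidean if and only if $\delta=1$.
\end{enumerate}
\end{cor}
\begin{proof}
The curve dominates the local leaf space, so $\fg_f=0$ and $\delta=\dim\fg$. By Proposition \ref{P:primitive} and Lie's classification, $\gal(\F)=\langle y^i\partial_y:0\le i<k\rangle$ with $k\le3$. The only possibility for a proper non-zero ideal is $k=2$ and $\fg=\C\partial_y$. Suppose that it occurs, and work on $X'$.

By Theorem \ref{THM:B}, $\gal(\F_M)$ is spanned by one vector field $v$ with $v(y)=1$. Let $Z$ be a very general leaf of $\overline{\F_M}$. Its tangent bundle is spanned by $\F_M$ and $v$. So $\F|_Z=\F_M|_Z$, and by (F1) this foliation has no non-constant rational first integral. Apply Lemma \ref{L:section} to $\F_M$ and to the map $H(\gamma)=d(y\circ\gamma)(0)$ on $R_1$. It shows that $dy|_Z$ is algebraic, so $\F|_Z$ is virtually transversely Euclidean.

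We now use \cite[Theorem 3.1]{LPT20}: if the restriction of a codimension one foliation to the very general fiber of a fibration with irreducible general fiber is virtually transversely Euclidean and has no rational first integral, then the foliation is itself virtually transversely Euclidean. By Lemma \ref{L:Casale} this contradicts $k=2$. Hence $\fg=\gal(\F)$, and Lemma \ref{L:Casale} gives the three assertions.
\end{proof}

\begin{remark}
By Corollary \ref{C:codim1}, in codimension one Proposition \ref{P:global} applies to $\F$ itself, without assuming $X'=X$. It produces a non-zero basic section $v$ of $N_\F$. If $\omega\in H^0(X,\Omega^1_X\otimes N_\F)$ defines $\F$, then $\omega/v$ is a closed rational $1$-form without divisorial zeros. This recovers \cite[Theorem C]{LPT20}.
\end{remark}

\subsection{Examples (Proof of Theorem \ref{THM:A}(3))}
Let $Y$ be a projective manifold of dimension $q$ and let $G\subset\Aut(Y)$ be a connected linear algebraic group. Take a projective manifold $B$ and a representation $\pi_1(B)\to G$ with Zariski dense image. Such a representation exists if $B$ is a curve of large genus. The suspension is a projective manifold $X$, fibered over $B$ with fiber $Y$, with a horizontal foliation $\F$ of codimension $q$.

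The flat principal $G$-bundle is algebraic by GAGA. In any associated bundle, the Zariski closure of a horizontal leaf is therefore a bundle of $G$-orbit closures. Applied to the frames of $Y$, this gives $\gal(\F)=\mathrm{Lie}\,G$.

Let $B$ be a curve, and let $M\subset\Mor(\PP^1,X)$ be the component containing a very free curve of a fiber $Y$. It is transverse to $\F$. Since $f^*T_\F$ is trivial, $\Ftang$ is the horizontal foliation of the flat bundle $M\to B$. Hence $\delta=\dim G\cdot f$ for general $f$.

\begin{example}
Let $Y=\PP^q$ and $G=\PGL_{q+1}$, and let $f$ parametrize a rational normal curve. The stabilizer of $f$ is trivial, so $\delta=q(q+2)$. The foliation is primitive. Indeed, an intermediate foliation on a cover would define a closed subset of a Grassmann bundle of $T_{\PP^q}$, generically finite over $\PP^q$ and invariant under the monodromy. It would be $G$-invariant, whereas $G$ acts transitively on this bundle.
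\end{example}

\begin{example}
Let $q\ge2$ and $Y=\mathbb F_N\times\PP^{q-2}$, where $\mathbb F_N$ is a Hirzebruch surface, and let $G=\Aut^\circ(\mathbb F_N)$. A curve along which a non-zero vector field of $\mathbb F_N$ vanishes has bounded degree. So if $f$ projects onto a curve of large degree in $\mathbb F_N$, its stabilizer is finite and $\delta=\dim G=N+5$ for $N\ge1$. For large $N$ the foliation is imprimitive, by Theorem \ref{THM:A}(2). This completes the proof of Theorem \ref{THM:A}.
\end{example}

The remaining examples show that Theorems \ref{THM:B} and \ref{THM:C} cannot be improved in the obvious ways.

\begin{example}\label{E:proper}
Let $G=\PGL_2\times\PGL_2$ act on $Y=\PP(\mathrm{End}\,\C^2)$ by left and right multiplication. Let $B=B_1\times B_2$ be a product of curves of genus at least two, with $\pi_1(B_i)$ Zariski dense in the $i$-th factor. The stabilizer of a general point of $Y$ is connected and acts irreducibly on the tangent space, so $\F$ is primitive. Let $M$ be a covering component of the space of sections of $X\to B$ over the curves $\{b\}\times B_2$. Then $f^*T_\F=\mathcal O\oplus T_{B_2}$, so $\Ftang$ is a suspension over $B_1$ with group $\PGL_2$. Thus $\fg=\mathfrak{sl}_2$, while $\gal(\F)=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.
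\end{example}

\begin{example}\label{E:tangent}
Let $X=Y\times\PP^1$, let $\F$ be the pull-back of any foliation on $Y$, and let $M=Y\times\Aut(\PP^1)$ parametrize the fibers. Then $\Ftang$ is the pull-back of the same foliation on $Y$. So without transversality it need not have any homogeneous structure.
\end{example}

\begin{example}
Let $\F$ be the foliation on $\PP^{q+1}$ by the orbits of a Zariski dense one-parameter subgroup of the diagonal torus. For the family of lines, $\Ftang$ is the foliation by the orbits of the same subgroup, and $\delta=q$. So the bound of Theorem \ref{THM:C}(1) is sharp.

That bound fails in the presence of first integrals. On $\mathbb F_{N-1}\times(\PP^1)^N$, with affine coordinates $(t,y,x_0,\dots,x_{N-1})$, the vector fields $x_j\partial_{x_j}+t^j\partial_y$ define a foliation of codimension two with trivial tangent sheaf. They generate a Zariski dense subgroup of dimension $N$ in $\mathbb G_a^N\times\mathbb G_m^N$. The latter group acts freely on the orbit of a general very free curve, so $\delta=N$.
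\end{example}

\end{document}
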